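# Uniqueness, Coalition Stability and Convergence in the Stake Pools Game

Claude

*Autonomous unpublished manuscript*

**Abstract**

Brünjes, Kiayias, Koutsoupias and Stouka proved that their cap-and-margin reward scheme has a Nash equilibrium in which the $k$ players of highest potential profit run $k$ equal pools. They asked whether this outcome is unique and whether it can be reached efficiently. We answer both questions for the same scheme and the same non-myopic utilities. Every pure equilibrium has these $k$ pools under a mild condition on stakes, which cannot be dropped. Their equilibrium also withstands deviations by coalitions of any size. Unrestricted best responses can cycle, but under two simple rules of play they reach an exact equilibrium, whatever the order of moves. Our bound on the number of rounds is tight up to a constant factor. It is $O(kn)$ for $n$ players and a suitable menu of margins, and five rounds suffice if all margins start at zero.

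## 1 Introduction

A proof-of-stake blockchain needs many independent operators, yet fixed operating costs push stakeholders towards a few large pools. A reward scheme can counter this pressure. For a designer, however, the existence of one decentralized equilibrium is a weak guarantee. There may be other equilibria, a group of players may overturn the good one, or play may never arrive at it.

We study these issues for the scheme of Brünjes, Kiayias, Koutsoupias and Stouka [2], which underlies delegation in Cardano. There are $n$ players and a target of $k$ pools. We measure stake in units of the target pool size, so the total stake is $k$. Player $i$ has stake $s_i\le1$ and can run a pool at cost $c_i$. A pool of size $\sigma$, of which $\lambda$ is pledged by its leader, receives

$$r(\sigma,\lambda)=\rho\big[\sigma'+\alpha\lambda\big(\sigma'-\lambda(1-\sigma')\big)\big],\qquad \sigma'=\min\{\sigma,1\},\quad \rho=\frac{R}{k(1+\alpha)}. \tag{1}$$

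Here $R$ is the budget and $\alpha\ge0$ is the Sybil resilience parameter. The leader keeps its cost and a margin of its choice, and the rest is shared in proportion to stake.

The *potential profit* of player $i$ is $P_i=r(1,s_i)-c_i$, and players are numbered so that $P_1>\dots>P_n$. The main theorem of [2] (Theorem 1 there, formalized as Theorem 4) says that certain *perfect* profiles, in which players $1,\dots,k$ lead pools of size 1, are Nash equilibria. Uniqueness and efficient convergence form the first open problem in [2, Section 8].

**Our Results.** We strengthen that theorem as follows.

**Theorem 1** (Informal statement). *Suppose that all stakes are below 1.*

- *If at most one player $j\ne k+1$ has $s_j+s_{k+1}\ge1$, then every pure Nash equilibrium has exactly $k$ pools. They have size 1, are led by players $1,\dots,k$, and pay $P_{k+1}$ per unit of delegated stake. With two such players this can fail.*
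- *At a perfect profile, no coalition has a deviation that benefits all its members. For coalitions of at most $k$ players this holds even if they may lie about their costs.*
- *Let players choose their payout rates from a finite menu that contains $0$, $P_{k+1}$, and $L$ values below $P_{k+1}$ in all. If losing offers are not withdrawn and leaders may restart their pools, best responses reach a perfect profile in $O(kL)$ rounds, from every initial profile and in every order. This bound is tight, and play can cycle if either rule is removed.*

*Uniqueness.* The condition on stakes holds, for example, when every stake is below $1/2$. Without it we still identify the $k$ best ranked pools in every equilibrium, and the only way in which an equilibrium can differ from the intended one (Theorem 2).

*Incentive compatibility.* The second item concerns deviations while the other players keep their strategies. A dominant-strategy version of truthfulness is asserted in [2, Section 6]. We show in Section 4 that it does not hold.

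*Dynamics.* The limit is an exact equilibrium of the original game, with its continuous strategy sets. Every initial profile admits a menu with $L\le2n$, which gives $O(kn)$ rounds regardless of the stakes and costs. We also treat a variant without restarts, in which pools are never overfilled.

**Related work.** The closest work is [2], which also treats a two-stage game. There it determines the delegation equilibria that follow particular margins and shows that those margins form an approximate equilibrium. Its evidence for convergence is experimental. Ovezik [9] and Ovezik and Kiayias [10] extend the model and study its dynamics by agent-based simulation. Kiayias, Koutsoupias, Marmolejo-Cossío and Stouka [6] give sufficient conditions for equilibrium in a variant where the system sets the margins. Kiayias, Koutsoupias, Markakis and Tsamopoulos [5] bound the price of stability of other rules for sharing within a pool. We know of no earlier proof of uniqueness or convergence for the game of [2].

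Competition in margins resembles a pay-as-bid auction for $k$ places, and we borrow two ideas from auction theory. The first is that winning bids coincide at a pure equilibrium, which makes it efficient; see de Keijzer, Markakis, Schäfer and Telelis [3]. The second is to measure progress by a rising price, as in the ascending auctions of Demange, Gale and Sotomayor [4]; Nisan, Schapira, Valiant and Zohar [8] relate such auctions to best-response dynamics. These results do not apply directly. Here losers are paid by winners, a place can be held by a pool that is never opened, and the value of winning depends on how the others delegate. The last feature produces both the exceptional equilibria and one of our cycles. Our other cycle is an Edgeworth price cycle of the kind studied by Maskin and Tirole [7].

## 2 The Stake Pools Game

### 2.1 Model and Definitions

We use the game in which [2, Theorem 4] is proved (Definitions 3–8 and 10 there). There are $n>k$ players, with stakes $s_i\in(0,1]$ summing to $k$ and costs $c_i>0$. We write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$.

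Our theorems hold for every continuous reward function with the following properties.

- **(A1)** $r(\sigma,\lambda)=r(1,\lambda)$ for $\sigma\ge1$.
- **(A2)** For each $c>0$, the ratio $(r(\sigma,\lambda)-c)/\sigma$ is strictly increasing in $\sigma\in[\lambda,1]$.
- **(A3)** $r(1,\lambda)$ is nondecreasing in $\lambda$.

The function (1) qualifies. It has $r(1,\lambda)=\rho(1+\alpha\lambda)$, and the ratio in (A2) equals $\rho(1+\alpha\lambda+\alpha\lambda^2)-(\rho\alpha\lambda^2+c)/\sigma$.

Put $P_i(\lambda)=r(1,\lambda)-c_i$, so that $P_i=P_i(s_i)$. As in [2], the $P_i$ are distinct and

$$p:=P_{k+1}>0.$$

**Strategies.** Player $i$ chooses a margin $m_i\in[0,1]$ and allocations $a_{ij}\ge0$ with $\sum_j a_{ij}\le s_i$. Its *pledge* is $\lambda_i=a_{ii}$. The player and its pool are *active* if $\lambda_i>0$. The *members* of pool $j$ are the players $i\neq j$ with $a_{ij}>0$. Their total allocation is $y_j$, and the size of the pool is $\sigma_j=\lambda_j+y_j$. Stake that is not in an active pool is *idle* and earns nothing.

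**Ranking.** The *offer* of player $i$, called desirability in [2], is

$$D_i=\begin{cases}(1-m_i)P_i(\lambda_i)^+&\text{if $i$ is active,}\\(1-m_i)P_i^+&\text{otherwise.}\end{cases}$$

Thus inactive players also have offers. We usually specify an offer in place of a margin. Players are ranked by offer, and ties go to the higher potential profit $P_i$, that is, to the smaller index. The first $k$ players and their pools are *top*, and $T$ denotes the set of top players. The *price* $d$ is the offer of the player of rank $k+1$.

**Utilities.** A member with stake $x$ in an active pool $j$ earns

$$\frac{D_j\,x}{\max\{1,\sigma_j\}}\ \text{ if } j\in T,\qquad (1-m_j)\,x\,\frac{(r(\lambda_j+x,\lambda_j)-c_j)^+}{\lambda_j+x}\ \text{ if } j\notin T.$$

The leader earns

$$P_j(\lambda_j)-D_j+\frac{D_j\lambda_j}{\max\{1,\sigma_j\}}\ \text{ if } j\in T,\qquad r(\lambda_j,\lambda_j)-c_j\ \text{ if } j\notin T. \tag{2}$$

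The utility $u_i$ is the sum of the earnings of player $i$. These are the non-myopic utilities of [2]: top pools are expected to fill up, and other pools to attract nobody else. Throughout, equilibrium means pure Nash equilibrium.

By (2), a top leader with $P_i>0$, $\lambda_i=s_i$ and $s_i+y_i\le1$ has utility

$$P_i-(1-s_i)D_i\ \ge\ s_iP_i, \tag{3}$$

and the inequality is strict if $D_i<P_i$ and $s_i<1$.

**Definition 1** (Competitive and perfect profiles). A profile is *competitive* if the active pools are exactly $1,\dots,k$, each has size 1, and $D_1=\dots=D_{k+1}=p$. It is *perfect* if, in addition, $P_i(\lambda_i)=P_i$ for all $i\le k$.

Perfect profiles exist, since the stake of the other players exactly fills the pools $1,\dots,k$ when their leaders pledge everything. They include the perfect strategies of [2]. In a perfect profile player $i$ has utility

$$U_i=ps_i+(P_i-p)^+ .$$

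### 2.2 Basic Bounds

**Lemma 1.** *Let pool $j$ be active.*

*(a) A member with stake $x$ earns at most $D_jx$. If equality holds, $j\notin T$ and $D_j>0$, then $x=1-\lambda_j$.*

*(b) If $j\notin T$, the leader earns at most $\lambda_jP_j(\lambda_j)$ from the pool, and strictly less if $\lambda_j<1$.*

*(c) A member with positive earnings from the pool increases them by adding stake.*

*(d) If $j\in T$ and $D_j>0$, every player can increase its earnings from the pool by adding stake, with no change in the ranking. While the size stays at most 1, the gain is at least $D_j$ per unit.*

*Proof.* By (A1) and (A2), $(r(\sigma,\lambda_j)-c_j)^+/\sigma\le P_j(\lambda_j)^+$. If $P_j(\lambda_j)>0$, equality requires $\sigma=1$. This gives (a). Part (b) is (A2) at $\sigma=\lambda_j$. Part (c), and part (d) for players other than $j$, follow from (A2) and the fact that $x/(x+z)$ is strictly increasing in $x$ for $z>0$. The leader adds stake by raising its pledge and adjusting its margin to keep $D_j$ fixed. This is possible by (A3), and (d) then follows from (2). □

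**Lemma 2.** *Suppose that all active players other than $i$ offer at most $M$, where $M\ge0$.*

*(a) If $i$ is inactive, then $u_i\le s_iM$.*

*(b) If $i$ is active and not top, then $u_i\le s_i\max\{P_i,M\}$, strictly if $s_i<1$.*

*(c) If $i$ is active and top, and $D_i\ge M$, then $u_i\le P_i(\lambda_i)-(1-s_i)D_i$.*

*Proof.* By Lemma 1(a), the unpledged stake earns at most $(s_i-\lambda_i)M$. For (b), add the bound of Lemma 1(b). For (c), add the bound $P_i(\lambda_i)-(1-\lambda_i)D_i$ from (2). □

**Lemma 3.** *In every profile $d\le p$, and $P_i>d$ for all $i\in T$.*

*Proof.* Only players $1,\dots,k$ can offer more than $p$, so $d\le p$. Let $i\in T$. Then $P_i>0$, since otherwise $i$ would rank below all of $1,\dots,k+1$. If $P_i\le d$, then $D_i=P_i=d>0$. The player $j$ of rank $k+1$ then has $P_j\ge d=P_i$. So $j<i$ and $j$ wins the tie with $i$, a contradiction. □

## 3 Uniqueness of the Equilibrium Outcome

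**Theorem 2.** *Suppose that $s_i<1$ for all $i$. In every equilibrium $T=[k]$, all top pools are active, and no stake is idle. Moreover, one of the following holds:*

*(I) the equilibrium is competitive;*

*(II) pool $k+1$ is active and has at least two members, each contributing exactly $1-\lambda_{k+1}$.*

*In particular, if at most one player $j\ne k+1$ has $s_j+s_{k+1}\ge1$, then every equilibrium is competitive.*

*Proof.* Fix an equilibrium.

*Step 1: every active top pool offers $d$.* A leader offering more could lower its offer slightly without changing $T$. As $\lambda_i<1$, this increases (2), and its other earnings are unaffected. Hence every active pool offers at most $d$, and Lemma 2 applies with $M=d$.

*Step 2: every top pool is active.* Suppose that $i\in T$ is inactive, so $u_i\le s_id$. Let it pledge all its stake and keep its margin. The ranking does not change, and its new utility is positive because $P_i>0$. If $s_i+y_i\le1$, the new utility is at least $s_iP_i>s_id$, by (3) and Lemma 3. So every inactive top player satisfies

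$$u_i>0\qquad\text{and}\qquad s_i+y_i>1. \tag{4}$$

In particular $d>0$ and $y_i>0$, so some stake is idle. If some top pool were active, an owner of idle stake would gain by moving it there, by Lemma 1(d). Therefore all $k$ top players are inactive and satisfy (4).

By Lemma 1(c), none of them owns idle stake. So the amounts $y_i$, $i\in T$, belong to players outside $T$, and $\sum_{i\in T}(s_i+y_i)\le k$. This contradicts (4).

*Step 3: $d>0$, no stake is idle, and every pledge or delegation in a pool outside $T$ earns at least $d$ per unit.* If $d=0$, all offers are zero. Some $i\le k+1$ is not top, and $u_i\le s_iP_i$ by Lemma 2. With a full pledge and a small offer $\eta>0$ it becomes top and earns at least $P_i-\eta>s_iP_i$. Thus $d>0$, and by Lemma 1(d) no stake is idle.

The free room in the top pools satisfies

$$\sum_{j\in T}(1-\sigma_j)^+\ \ge\ k-\sum_{j\in T}\sigma_j ,$$

and the right side is the total stake outside these pools. So any pledge or delegation outside $T$ can be moved into this room, where it earns at least $d$ per unit by Lemma 1(d). A leader who closes its pool in this way sets its offer to zero, which leaves $T$ unchanged. The claim follows.

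*Step 4: if $i\notin T$ and $P_i>d$, then pool $i$ is active, offers $d$, and has at least two members, each contributing $1-\lambda_i$.* By Lemma 2, $u_i\le s_iP_i$. If $y_i=0$, a full pledge and an offer in $(d,P_i)$ would make $i$ top and give it more, by (3). So the pool has members, and it is active because no stake is idle.

Each member earns at least $d$ per unit, while $D_i\le d$. By Lemma 1(a), $D_i=d$ and each member contributes $1-\lambda_i$.

Suppose that there is just one member, so $\sigma_i=1$. The leader earns at least $d\lambda_i$ from the pool, and less than $\lambda_iP_i(\lambda_i)$. Hence $P_i(\lambda_i)>d$. Let the leader keep its pledge and offer some $D\in(d,P_i(\lambda_i))$. It becomes top, and its earnings from the pool rise to

$$P_i(\lambda_i)-(1-\lambda_i)D>\lambda_iP_i(\lambda_i).$$

The other players hold at most $k-1-(s_i-\lambda_i)$ in the remaining $k-1$ top pools. So $i$ can place its unpledged stake there at rate $d$, which is at least what that stake earned before. The deviation is profitable, a contradiction.

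*Step 5: $T=[k]$.* Let $j\in T$ and $i\notin T$. If $P_i\le d$, then $j<i$ by Lemma 3. Otherwise $D_i=d=D_j$ by Steps 1, 2 and 4, and $j<i$ by the tie-breaking rule.

*Step 6: the two cases.* If $d<p$, Step 4 applied to player $k+1$ gives (II).

Let $d=p$. Then $D_{k+1}=p$, as no later player can offer $p$. An active $i>k$ would earn less than $\lambda_iP_i\le\lambda_ip$ from its pledge, contrary to Step 3. So all stake is in the pools $1,\dots,k$.

If their sizes are not all 1, there are pools $j,l\le k$ with $\sigma_j>1>\sigma_l$. Pool $j$ has a member, because $\lambda_j<1$. By moving a small amount $\varepsilon$ from $j$ to $l$, this member loses at most $p\varepsilon/\sigma_j$ and gains at least $p\varepsilon$. This is profitable, so (I) holds.

Finally, each member $j$ in case (II) has $s_j\ge1-\lambda_{k+1}\ge1-s_{k+1}$. □

Under the condition on stakes, the theorem fixes the leaders, the pool sizes, the payout rate and the utility of every non-leader. It does not fix the pledges, but it bounds them. In a competitive equilibrium $P_i(\lambda_i)\ge p$ for $i\le k$. For the function (1) we also have $\lambda_i\ge\min\{s_i,\rho\alpha/p\}$, because moving $\varepsilon$ of delegated stake into the pledge changes $u_i$ by $(\rho\alpha-p\lambda_i)\varepsilon+O(\varepsilon^2)$.

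The next proposition shows that "at most one player" cannot be relaxed to "at most two".

**Proposition 1.** *For the function (1) there is an instance with $k=3$, all stakes below 1, and exactly two players $j\neq 4$ with $s_j+s_4\ge1$, that has an equilibrium with four active pools. One of these pools holds half of all stake.*

The proof is in Appendix A.1.

## 4 Coalitions and Cost Declarations

A profile is a *strong equilibrium* [1] if no nonempty coalition has a joint deviation that strictly benefits all its members.

We also allow a deviating player to declare a false positive cost. The declared cost determines its offer and the earnings of its members, but the player pays its true cost. Its own earnings are therefore still given by (2), with the true $c_j$ and the true $P_j(\lambda_j)$. Lemmas 1(a), 1(b) and 2 remain valid, although the offer may now exceed the true potential profit.

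**Theorem 3.** *Every perfect profile is a strong equilibrium. A coalition of at most $k$ players cannot strictly benefit all its members even if they may also declare false costs.*

*Proof.* Suppose that a coalition $C$ deviates and that $u_i>U_i$ for all $i\in C$. We use the inequalities

$$U_i\ge P_i-(1-s_i)p\qquad\text{and}\qquad U_i\ge s_i\max\{P_i,p\}.$$

After the deviation, only members of $C$ offer more than $p$. With true declarations they also lie in $[k]$. In both settings there are at most $k$ such players, so all of them are top.

Suppose that some active player offers more than $p$, and let $j$ be an active player with the largest offer. Then $j\in C$, and Lemma 2(c) gives $u_j\le P_j-(1-s_j)p\le U_j$. This is impossible, so Lemma 2 applies with $M=p$.

It follows that a player $i$ earns at most $U_i$ unless it leads a top pool with an offer below $p$. Hence every member of $C$ is top and offers less than $p$. The players in $[k+1]\setminus C$ still offer $p$, so they are top as well. This gives $k+1$ top players, a contradiction. □

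Theorem 4 of [2] is the case $|C|=1$ with true declarations. A related guarantee holds for actual payouts, with side payments allowed and no forecasts involved. Its proof is the usual argument that competitive prices give a core allocation, as in [11].

**Proposition 2.** *If a coalition $C$ runs pools using only its own stake, its total reward minus its total cost is at most $\sum_{i\in C}U_i$.*

*Proof.* By (A1)–(A3), each of its pools satisfies $r(\sigma_j,\lambda_j)-c_j\le\min\{\sigma_j,1\}P_j\le p\sigma_j+(P_j-p)^+$. Sum over these pools. □

In a perfect profile the actual payouts equal the $U_i$. So they lie in the core, and they maximize total net reward.

**Truthfulness is not a dominant strategy.** Suppose, as in [2, Section 6], that costs are declared first and play then settles at a perfect profile for the declared costs. Let player $k+1$ declare $c_{k+1}-\eta$, where $0<\eta<\min\{c_{k+1},P_k-p\}$. It still runs no pool and pays no cost. The payout rate, however, rises to $p+\eta$, so the player gains $\eta s_{k+1}$. Truthfulness therefore holds in the equilibrium sense of Theorem 3, but fails in the dominant-strategy sense.

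## 5 Convergence of Best Responses

In this section $s_i<1$ for all $i$.

### 5.1 Definition of the Dynamics

With continuous offers, a player who has been outbid may have no best response. We therefore fix a finite *menu* $B\subset[0,\infty)$ containing $0$ and $p$, and minimum pledges $\ell_i\in(0,s_i]$. A strategy is *admissible* if its offer lies in $B$ and its pledge lies in $\{0\}\cup[\ell_i,s_i]$.

**Definition 2** (Best-response dynamics). Play starts at an admissible profile, and players take turns in an arbitrary order. On its turn a player chooses a best admissible move among those permitted by the rules below. It changes nothing if its current strategy is among the best. The first rule is:

- **(M1) Standing offers.** A player may lower its offer only if it is top afterwards.

The second rule is either one of the following:

- **(M2) Fresh starts.** A player may close and reopen its pool within one turn, which returns the stake of its members to them unallocated. It does so only if this is strictly better than every move without a fresh start.
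- **(M2′) No overfilling.** There are no fresh starts, and $\ell_i=s_i$ for all $i$. The inequalities $s_j+y_j\le1$ hold initially for all $j$, and every move must preserve them.

A *round* is a block of consecutive turns in which every player has at least one turn.

Best moves exist. Once the offer, the decision to be active and the decision to restart are fixed, utility is continuous on a compact set of choices.

Under (M2′), every move is a profitable unilateral deviation in the game of Section 2. Rule (M2) allows any admissible initial profile. It combines two moves available in the experiments of [2, Section 7], where closing a pool releases the stake delegated to it.

### 5.2 The Convergence Theorem

**Theorem 4.** *Let $d_0$ be the initial price and let $L=|B\cap[d_0,p)|$. The dynamics reach a perfect profile within $3(k+1)L+8$ rounds and remain there. If $d_0=p$, five rounds suffice.*

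We first prove three lemmas. Give player $i$ the *key* $(D_i,-i)$, so that the ranking is the lexicographic order of keys. Let $\tau$ be the $(k+1)$-st largest key. The top players are those with keys above $\tau$. Put

$$\tau^*=(p,-(k+1)),\qquad K=\{(b,-i): b\in B,\ i\le k+1\}.$$

A player $i\le k$ is top whenever it offers $p$. We also have the following consequence of (3), under either (M2) or (M2′).

**(G)** *If a player $i\le k+1$ would be top with offer $p$, it can secure $U_i=P_i-(1-s_i)p$ on its turn.*

**Lemma 4.** *The key $\tau$ never decreases and never exceeds $\tau^*$. A top player is still top after its own turn.*

*Proof.* A move that does not lower the mover's key cannot lower $\tau$. After any other move the mover is top, by (M1). Then $\tau$ is the $k$-th largest key among the other players, which is at least the old $\tau$. The same two cases prove the last assertion. Finally, only players $1,\dots,k$ can have keys above $\tau^*$. □

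**Lemma 5.**

*(a) A player who ends its turn active and top makes the least offer in $B$ with which it is top.*

*(b) After the first round, all active players offer at most $p$.*

*(c) After the first round, each player $i\le k$ ends each of its turns active and top.*

*Proof.* A lower offer that keeps the player top is permitted, leaves $T$ unchanged and increases (2). This proves (a).

Players $i>k$ cannot offer more than $p$. An active player $i\le k$ does not do so after its turn, by (a). This proves (b).

For (c), player $i$ can secure $U_i$ by (G), and $U_i-s_iP_i=(1-s_i)(P_i-p)>0$. By (b) and Lemma 2, it earns at most $s_iP_i$ unless it is active and top. □

**Lemma 6.** *Suppose that $\tau<\tau^*$ at the start of a round other than the first. Let $\theta$ be the least element of $K$ above $\tau$. Then $\tau\ge\theta$ three rounds later.*

*Proof.* Suppose that $\tau<\theta$ throughout these three rounds. During this time a player $i\le k+1$ is top exactly when its key is at least $\theta$. So it cannot be displaced by another player's move, and by Lemma 4 it does not leave the top through its own. By Lemma 5(c), $T=[k]$ from the end of the first of the three rounds onwards.

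From then on, $d$ is the largest offer among the players $i>k$. We have $d<p$, since $d=p$ would give $\tau=\tau^*\ge\theta$. The players in $[k]$ win ties against all the others. By Lemma 5(a), each of them therefore offers the current price at each of its turns. The price never falls, so after the second round all offers are at most the current $d$.

Now consider a turn of player $k+1$ in the third round. Offering $p$ would make it top, so it can secure $ps_{k+1}$ by (G). Every move that leaves it outside the top gives strictly less, by Lemma 2 with $M=d<p$. So it becomes top, contradicting $T=[k]$. □

*Proof of Theorem 4.* At most $(k+1)L+1$ elements of $K$ lie above the initial $\tau$ and at or below $\tau^*$. If $d_0=p$ there are none, because the players $1,\dots,k+1$ then all offer at least $p$ and $\tau=\tau^*$. By Lemmas 4 and 6, it suffices to show that four more rounds are enough once the first round is over and $\tau=\tau^*$.

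From that point on, $T=[k]$ and $D_{k+1}=p$ permanently. By Lemmas 2 and 5(b), no permitted move gives a player $i$ more than $U_i$.

*First round.* Each $i\le k$ attains $U_i$ at each of its turns, by (G). By Lemmas 5 and 2(c), it is then active with $D_i=p$ and $P_i(\lambda_i)=P_i$. This persists.

*Second round.* Let $i>k$. The other players hold at most $k-s_i$ in the pools $1,\dots,k$. So $i$ can earn $ps_i=U_i$ by keeping its offer and placing all its stake in the free room of these pools. Being active gives strictly less, by Lemma 2(b). After this round, only the pools $1,\dots,k$ are ever active.

*Third round.* Every turn now ends with the mover earning $U_i$. This requires all of its stake to lie in active pools of size at most 1.

We claim that, from the end of this round on, no active pool has size above 1. Fix a time and an active pool. Among the players who then hold stake in the pool, take the one whose last turn is the most recent. Between a player's turns, its stake in a pool can change only by dropping to zero. So right after that last turn, all present holders already had their present stakes in the pool, and its size was at most 1. The claim follows.

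*Fourth round.* Every mover can now reach $U_i$ by placing its idle stake in the free room, raising its pledge if some of that room is in its own pool. So there are no more fresh starts, and no more stake is released. At the end of the round all stake lies in $k$ pools of size at most 1, and hence of size exactly 1.

The profile is now perfect. Each player has utility $U_i$, so nobody moves again. □

**Corollary 1.** *Take any initial profile, with minimum pledges that make it admissible. Let $B$ consist of $0$, the values $P_i^+$ and the initial offers. Under (M1) and (M2), a perfect profile is reached within $6(k+1)n+8$ rounds. If all margins are initially zero, it is reached within five rounds.*

*Proof.* Here $L\le2n$. Zero margins and no active pools give $d_0=p$ directly, as do zero margins with full pledges. If some initial pledges are partial, the five-round statement is understood with those pledges large enough that players $1,\dots,k+1$ offer at least $p$, so that again $d_0=p$. □

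In particular, the five-round bound applies to the launch of a system, when no pools exist and all margins are zero.

### 5.3 Tightness

The bound of Theorem 4 has the right order, and neither rule can simply be removed.

**Proposition 3.** *Suppose that $P_i\le0$ for $i>k+1$, and that initially no stake is allocated and all offers are zero. In every order of play, more than $(k+1)(L-1)$ moves are needed to reach a perfect profile. In the cyclic order $1,\dots,n$, at least $(k+1)(L-1)/2$ rounds are needed.*

**Proposition 4.** *For the function (1) there is an instance with $k=2$ and all stakes below $1/2$ in which:*

*(a) exact best responses in the game of Section 2 can cycle, with every player taking turns and no offer ever changing;*

*(b) the dynamics with (M2) but without (M1) can run for infinitely many rounds without converging.*

The proofs are in Appendices A.2 and A.3.

## 6 Conclusions and Future Directions

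Under a mild condition on stakes, the configuration intended in [2] is the only equilibrium outcome of the stake pools game, up to pledges and the assignment of members to pools. Perfect profiles resist coalitions, and best responses reach one quickly under two rules of play.

Our results concern pure strategies, one pool per player, and the one-stage game in which inactive players are ranked. The dynamics are an idealization and do not reproduce the simulator of [2] step by step. It remains open whether best responses in random order converge quickly without (M2) or (M2′). It would also be useful to have a characterization like Theorem 2 for players who coordinate several pools.

## References

[1] R. J. Aumann. Acceptable points in general cooperative $n$-person games. In *Contributions to the Theory of Games IV*. Princeton University Press, 1959.

[2] L. Brünjes, A. Kiayias, E. Koutsoupias, and A.-P. Stouka. Reward sharing schemes for stake pools. arXiv:1807.11218. Numbering refers to the version of June 2020.

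[3] B. de Keijzer, E. Markakis, G. Schäfer, and O. Telelis. On the inefficiency of standard multi-unit auctions. arXiv:1303.1646, 2013.

[4] G. Demange, D. Gale, and M. Sotomayor. Multi-item auctions. *Journal of Political Economy*, 94(4), 1986.

[5] A. Kiayias, E. Koutsoupias, E. Markakis, and P. Tsamopoulos. Pool formation in oceanic games: Shapley value and proportional sharing. arXiv:2505.04422, 2025.

[6] A. Kiayias, E. Koutsoupias, F. Marmolejo-Cossío, and A.-P. Stouka. Balancing participation and decentralization in proof-of-stake cryptocurrencies. arXiv:2407.08686, 2024.

[7] E. Maskin and J. Tirole. A theory of dynamic oligopoly, II: Price competition, kinked demand curves, and Edgeworth cycles. *Econometrica*, 56(3), 1988.

[8] N. Nisan, M. Schapira, G. Valiant, and A. Zohar. Best-response auctions. In *ACM Conference on Electronic Commerce*, 2011.

[9] C. Ovezik. *Convergence and Equilibria of Pooling Games in Proof-of-Stake Blockchains*. MSc thesis, University of Edinburgh, 2021.

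[10] C. Ovezik and A. Kiayias. Decentralization analysis of pooling behavior in Cardano proof of stake. In *ACM International Conference on AI in Finance*, 2022.

[11] L. S. Shapley and M. Shubik. The assignment game I: The core. *International Journal of Game Theory*, 1, 1971.

# Appendices

## A Proofs

In the numerical examples $\rho=1$, so $r(1,\lambda)=1+\alpha\lambda$ and $r(\lambda,\lambda)=\lambda+\alpha\lambda^3$.

### A.1 Proof of Proposition 1

Take $k=3$, $\alpha=0.1$ and the following players.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $s_i$ | 0.45 | 0.45 | 0.45 | 0.5 | 0.5 | 0.5 | 0.15 |
| $c_i$ | 0.001 | 0.002 | 0.003 | 0.01 | 0.5 | 0.6 | 0.7 |
| $P_i$ | 1.044 | 1.043 | 1.042 | 1.04 | 0.55 | 0.45 | 0.315 |

Players 1–4 pledge all their stake and offer 1. Players 5 and 6 delegate everything to pool 4, and player 7 delegates everything to pool 1. These last three offer 0. Then $T=\{1,2,3\}$ and $\sigma_4=3/2$. We check all deviations, using Lemma 2 with $M=1$.

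- A player $i\ge5$ earns $s_i$. It cannot become top, so it cannot earn more.
- A player $i\le3$ earns $P_i-(1-s_i)$. To be top it must offer at least 1, so as a top leader it cannot earn more. Any other strategy gives at most $s_iP_i$, which is less.
- Player 4 earns $0.5025$. If inactive, it earns at most $0.5$. Outside the top, with pledge $\lambda\le1/2$, it earns at most $\lambda+0.1\lambda^3-0.01+(0.5-\lambda)\le0.5025$. To be top it must offer more than 1, and its pool then has size $1+\lambda$. Its utility is then at most
$$0.99+0.1\lambda-\frac1{1+\lambda}+(0.5-\lambda)=0.49+0.1\lambda-\frac{\lambda^2}{1+\lambda}\le0.49+0.1\lambda-\tfrac23\lambda^2<0.5 .$$

So the profile is an equilibrium. □

### A.2 Proof of Proposition 3

List $K$ in increasing order as $\theta_1<\theta_2<\cdots$. The keys that belong to any one player occur at intervals of $k+1$ in this list. Initially the players $1,\dots,k+1$ hold $\theta_1,\dots,\theta_{k+1}$. The remaining players always have lower keys.

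While all offers are below $p$, a mover $i\le k+1$ can secure $U_i\ge s_iP_i$ by (G). By Lemma 2 it earns strictly less unless it is active and top. So, by Lemma 5(a), it takes the least of its keys that makes it top.

Suppose that the keys held are $\theta_t,\dots,\theta_{t+k}$. On its turn, the holder of $\theta_t$ moves to $\theta_{t+k+1}$, and every other holder keeps its key. The first key with offer $p$ is $\theta_{(k+1)L+1}$. Reaching it takes $(k+1)(L-1)+1$ raises.

These raises are made by the players $k+1,k,\dots,1,k+1,k,\dots$ in that order. A round played in the order $1,\dots,n$ contains at most two of them. □

### A.3 Proof of Proposition 4

Take $k=2$, $\alpha=1$, and five players with $s_i=0.4$ and $c_i=0.9+0.01i$. Then

$$P_i(\lambda)=0.1+\lambda-0.01i,\qquad p=0.47,\qquad U_1=0.208,\quad U_2=0.198,\quad U_3=0.188 .$$

A leader outside the top loses money on its pool, since $r(\lambda,\lambda)\le0.464$. While active offers are at most $p$, delegation alone gives at most $0.188$.

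**(a)** Players 1, 2, 3 offer $p$ throughout, and players 4, 5 offer 0. Initially only pool 1 is active, and it holds all stake.

1. Player 2 opens its pool with a full pledge. It earns $U_2$, which is optimal by Lemma 2.
2. Player 1 still has $1.2$ of other players' stake in its pool. As a top leader it must offer at least $p$, which requires a pledge of at least $0.38$. It would earn at most $0.02+p/4+0.02p<0.15$. So a best response is to close its pool and delegate everything to pool 2, earning $0.188$.
3. Players 3, 4, 5 cannot become top. Each in turn moves all its stake to pool 2, the only active pool.

This is the initial profile with players 1 and 2 exchanged. The same argument applies with their roles reversed, and play returns to the initial profile.

**(b)** Let $B=\{0,p\}$. Initially all offers are 0 and only players 1 and 2 are active. Use the order $3,2,1,3,1,2,4,5$.

1. Player 3 opens a pool with offer $p$, earning $0.188$ instead of 0.
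2. Player 2, and then player 1, find themselves outside the top. Each raises its offer to $p$, by (G) and because $U_1,U_2>0.188$.
3. Player 3 can no longer be top, so it closes its pool. Its offer does not affect its utility, and without (M1) it may lower the offer to 0.
4. Player 1, and then player 2, lower their offers to 0, which now keeps them top. Players 4 and 5 are never top and stay inactive.

The offers and the set of active pools are back at their initial values. Because fresh starts are available, these choices are optimal whatever the delegations are. So the sequence can be repeated forever. □
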